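\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Critical minimal disks]{Critical minimal disks for the renormalized area \\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 53A10; Secondary 53C42, 58E12.}
\keywords{Minimal surfaces, hyperbolic space, renormalized area, Hopf differential, gap theorem}

\begin{abstract}
We show that a minimal disk in hyperbolic space, of any codimension, which is critical for the renormalized area is totally geodesic. The proof is the mean value property for the quartic Hopf differential. This gives a short proof of the rigidity and gap theorems of Gursky--Nguyen--Tyrrell, with gap constant $2\pi$.
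\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of two recent rigidity theorems for critical points of the renormalized area. We work in the half-space model
\[
\mathbb H^{n+1}=\{(x,r): x\in\mathbb R^n,\ r>0\},\qquad g_H=r^{-2}\big(|dx|^2+dr^2\big),
\]
with $n\ge 2$. The regularity assumptions are those of \cite{GNT}, and are in force throughout: $\bar Y\subset\{r\geq0\}$ is a compact, connected, embedded $C^{4,\alpha}$ surface, its boundary $\gamma=\bar Y\cap\{r=0\}$ is a closed embedded $C^{4,\alpha}$ curve, and its interior $Y$ is smooth and minimal in $\mathbb H^{n+1}$. We write $h$ for the induced metric and $A$ for the second fundamental form.

The \emph{renormalized area} $\mathcal A(Y)$ of Graham--Witten \cite{GW} is defined by
\[
\operatorname{Area}\big(Y\cap\{r>\epsilon\}\big)=\frac{\operatorname{Length}(\gamma)}{\epsilon}+\mathcal A(Y)+o(1),\qquad\epsilon\to0 .
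\]
The same definition applies to \emph{asymptotically minimal} surfaces, that is, to surfaces meeting $\{r=0\}$ orthogonally. For minimal $Y$, Alexakis--Mazzeo \cite{AM} proved that $\mathcal A(Y)=-2\pi\chi(Y)-\frac12\int_Y|A|^2$. Bernstein \cite[Theorem 1.1]{B} proved that every minimal surface in $\mathbb H^{n+1}$ which is $C^2$ up to the ideal boundary and meets it orthogonally satisfies
\begin{equation}\label{Bern}
\mathcal A(Y)\le-2\pi .
\end{equation}

Call $Y$ \emph{critical} in a class of surfaces if $\frac{d}{dt}\big|_{t=0}\mathcal A(Y_t)=0$ for every variation $\{Y_t\}$ of $Y$ through surfaces of that class. When $n=2$ and $\gamma$ is connected, Alexakis--Mazzeo showed that nondegenerate critical minimal surfaces are totally geodesic. Gursky--Nguyen--Tyrrell \cite{GNT} obtained this conclusion in all codimensions under a smallness assumption on $A$. The first result below contains their Theorem 1.1, where $|A|^2<2$ is assumed.

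\begin{theorem}\label{Thm1}
Let $Y^2\subset\mathbb H^{n+1}$ be a minimal surface as above. Suppose that either \smallskip

\noindent $(i)$ $Y$ is critical among asymptotically minimal surfaces, or \smallskip

\noindent $(ii)$ $Y$ is critical among minimal surfaces and nondegenerate (Definition \ref{nondeg}). \smallskip

\noindent If $|A|^2\le2$ on $Y$, then $\gamma$ is a circle and $Y$ is a totally geodesic disk.
\end{theorem}

The second is their gap theorem \cite[Theorem 1.2]{GNT}, with $2\pi$ in place of a constant which they estimate at about $10^{-6}$.

\begin{theorem}\label{Thm2}
Suppose that $Y$ satisfies $(i)$ or $(ii)$, and that
\begin{equation}\label{gap}
\mathcal A(Y)>-2\pi\chi(Y)-2\pi .
\end{equation}
Then $\gamma$ is a circle and $Y$ is a totally geodesic disk.
\end{theorem}

Each of the two smallness assumptions forces $Y$ to be a topological disk, and we use them for nothing else. The real content is the following statement.

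\begin{theorem}\label{Thm3}
Suppose that $Y$ satisfies $(i)$ or $(ii)$, and that $\bar Y$ is a topological disk. Then $\gamma$ is a circle and $Y$ is totally geodesic.
\end{theorem}

Criticality says that the Neumann datum $U_3$ of $Y$ vanishes. We observe that the quartic Hopf differential of $Y$ extends continuously to $\gamma$, and that its real part there is a positive multiple of $9|U_3|^2-|(\gamma''')^\perp|^2$. On a disk this real part has mean zero. So $U_3=0$ gives $(\gamma''')^\perp=0$, which is the equation of a circle.

This replaces Sections 3 and 4 of \cite{GNT}. The argument there uses a nonlinear equation for the norm of the Euclidean mean curvature, an analysis of its singularities at the critical points of $r$, the Hopf boundary lemma and real analyticity. For the gap theorem it also uses the Simons inequality, a Sobolev inequality and Moser iteration. That method gives in addition a maximum principle for noncritical surfaces \cite[Theorem 1.4]{GNT}, which we do not address.

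The use of holomorphic differentials goes back to Hopf \cite{H} and, for disks, to Nitsche \cite{N}. Our direct model is the proof by Fraser--Schoen \cite{FS} that free boundary minimal disks in balls are totally geodesic in every codimension. Both the quartic differential and the device of multiplying it by $z^4$ are taken from there. Palmer \cite{P} proved related uniqueness theorems for Willmore surfaces with free boundary. For $n=2$ the boundary values of $A$ are computed in \cite[Section 2.3]{AM}, and the relation between the Hopf differential and the boundary curve is also familiar from the study of Wilson loops \cite{K,HHK}. What we add is the observation that criticality serves as a free boundary condition at infinity.

\subsection{Organization of the paper}
Section \ref{Sec2} shows that $(i)$ and $(ii)$ each imply $U_3=0$. This step is known \cite{AM,GNT}, although in case $(ii)$ it is only sketched in \cite{GNT}, and we include a full proof. A reader who grants it needs only \eqref{conf}, \eqref{min} and Lemma \ref{exp} from that section. Section \ref{Sec3} proves Theorem \ref{Thm3}, and Section \ref{Sec4} deduces Theorems \ref{Thm1} and \ref{Thm2}.

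\section{Criticality and the Neumann datum}\label{Sec2}

Let $X=(x,r)$ be the position vector of $\bar Y$ and let $e=\partial_r$. A dot denotes the Euclidean inner product, extended complex bilinearly, and $\perp$ is the projection to the normal bundle of $\bar Y$. Barred quantities refer to the Euclidean metric. For any surface, the second fundamental forms and their traces are related by
\begin{equation}\label{conf}
A=\bar A+r^{-1}\bar h\,e^\perp,\qquad H=r^2\big(\bar H+2r^{-1}e^\perp\big).
\end{equation}
Thus the minimality of $Y$ reads
\begin{equation}\label{min}
\Delta_{\bar h}X=\bar H=-2r^{-1}e^\perp .
\end{equation}

Since $\bar H$ is bounded, $e^\perp=0$ along $\gamma$, so $\bar Y$ meets $\{r=0\}$ orthogonally. Let $s$ be arclength on $\gamma$. A collar of $\gamma$ in $\bar Y$ is then a graph $X(s,r)=(x(s,r),r)$, where $x$ is of class $C^3$ and
\[
\big(x(s,r)-\gamma(s)\big)\cdot\gamma'(s)=0,\qquad x(s,0)=\gamma(s),\qquad x_r(s,0)=0 .
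\]
The \emph{Neumann datum} is the normal field $U_3=\frac16x_{rrr}(\cdot,0)$ along $\gamma$.

\begin{lemma}\label{exp}
As $r\to0$, uniformly in $s$,
\begin{gather}
x_s=\gamma'+O(r^2),\qquad x_r=r\gamma''+3r^2U_3+o(r^2),\label{first}\\
x_{ss}=\gamma''+o(r),\qquad x_{sr}=r\gamma'''+o(r),\qquad x_{rr}=\gamma''+6rU_3+o(r),\label{second}\\
\bar h_{ss}=1+O(r^2),\qquad\bar h_{rr}=1+O(r^2),\qquad\bar h_{sr}=O(r^3).\label{metric}
\end{gather}
\end{lemma}

\begin{proof}
The vector $X_r=e+x_r$ is tangent, so \eqref{min} gives $\bar H=2r^{-1}x_r^\perp$. Hence $\bar H=2x_{rr}$ at $r=0$. There $X_s$ and $X_r$ are orthonormal, so also $\bar H=\gamma''+x_{rr}$. Therefore $x_{rr}(s,0)=\gamma''(s)$, and \eqref{first} and \eqref{second} follow from Taylor's formula. Now \eqref{metric} follows from \eqref{first}, since $\bar h_{sr}=(x_s-\gamma')\cdot x_r$.
\end{proof}

We test criticality against one kind of variation. For $k=0,2$, let $\Lambda^k$ be the H\"older space $C^{k,\alpha}$ of the complete metric $h$. On the collar this means that derivatives are taken with $r\partial_s$ and $r\partial_r$. Maps to $\mathbb R^{n+1}$ are measured componentwise. Fix a $C^3$ subbundle $E\subset\bar Y\times\mathbb R^{n+1}$ which is complementary to $T\bar Y$, and whose fibre on the collar is the normal space of $\gamma\subset\mathbb R^n$ at $\gamma(s)$. Given a smooth vector field $\xi$ on $\mathbb R^n$, set
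\[
Z(t,v)=X+t\,\xi(x)+r^2v,\qquad t\in\mathbb R,\quad v\in\Lambda^2(E).
\]
For small $(t,v)$ this map is $C^1$-close to $X$, so it is an embedding. On the collar it has the form $(y(s,r),r)$, with $y_r=O(r)$. Its image therefore meets $\{r=0\}$ orthogonally, along the curve $\gamma_t=\gamma+t\xi(\gamma)$.

\begin{proposition}\label{var}
Let $v_t$ be a $C^1$ curve in $\Lambda^2(E)$ with $v_0=0$, and let $Y_t$ be the image of $Y$ under $Z(t,v_t)$. Then
\[
\frac{d}{dt}\Big|_{t=0}\mathcal A(Y_t)=-3\int_\gamma U_3\cdot\xi\,ds .
\]
\end{proposition}

\begin{proof}
Let $\ell(t)$ be the length of $\gamma_t$, let $T_t$ be its unit tangent, and put $a_\epsilon(t)=\operatorname{Area}(Y_t\cap\{r>\epsilon\})$. On the collar the area element of $Y_t$ is $r^{-2}J\,ds\,dr$, where
\[
J^2=|y_s|^2(1+|y_r|^2)-(y_s\cdot y_r)^2 .
\]
We have $y_r=O(r)$ and $y_s=\gamma_t'+r^2\partial_sv_t+O(r^2)$, with $r^2\partial_sv_t=O(r)$. Hence
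\[
J=|\gamma_t'|+r^2\,T_t\cdot\partial_sv_t+O(r^2).
\]
Integrating by parts in $s$ gives $\int J\,ds=\ell(t)+O(r^2)$. All these error terms obey the same bounds after differentiation in $t$. So $a_\epsilon(t)-\ell(t)/\epsilon$ converges to $\mathcal A(Y_t)$ in the $C^1$ norm in $t$.

On the collar the variation field at $t=0$ is horizontal and equals $W=\xi(\gamma)+O(r^2)$. By \eqref{metric}, the outward Euclidean unit conormal of $Y\cap\{r>\epsilon\}$ is $\nu=-(1+O(\epsilon^2))X_r+O(\epsilon^3)$. Since $Y$ is minimal, the first variation formula for area and \eqref{first} give
\[
a_\epsilon'(0)=\frac1{\epsilon^{2}}\int_{r=\epsilon}W\cdot\nu\;|x_s|\,ds
=-\frac1\epsilon\int_\gamma\gamma''\cdot\xi\,ds-3\int_\gamma U_3\cdot\xi\,ds+o(1).
\]
The first term on the right is $\ell'(0)/\epsilon$.
\end{proof}

\subsection{Variations through minimal surfaces}
In this subsection norms and derivatives are hyperbolic unless barred. The Jacobi operator acts on normal fields by
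\[
LV=\Delta^\perp V-2V+\tilde AV,\qquad\tilde AV=\sum_{i,j}g_H(A_{ij},V)A_{ij},
\]
where $A_{ij}$ are the components of $A$ in an orthonormal frame.

\begin{definition}\label{nondeg}
$Y$ is \emph{nondegenerate} if $V=0$ is the only solution of $LV=0$ which decays at infinity.
\end{definition}

The next proposition follows the scheme of \cite[Section 4]{AM}. The linear step is a barrier argument in the manner of Graham--Lee \cite{GL}.

\begin{proposition}\label{ift}
If $Y$ is nondegenerate, then for each $\xi$ there is a smooth curve $v_t$ in $\Lambda^2(E)$, with $v_0=0$, such that each $Y_t$ is minimal and $C^{4,\alpha}$ up to the boundary.
\end{proposition}

\begin{proof}
\emph{Step 1: $L:r^2\Lambda^2(NY)\to r^2\Lambda^0(NY)$ is an isomorphism.} Fields in these spaces have hyperbolic norm $O(r)$. By \eqref{min}, $\Delta_hr=-2r\,e^\perp\cdot e^\perp\le0$. If $(\Delta^\perp-2)V=F$ and $|F|\le2Cr$, then Kato's inequality gives
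\[
\Delta_h\big(|V|-Cr\big)\ge2\big(|V|-Cr\big)\qquad\text{where }V\ne0 .
\]
So $|V|-Cr$ has no positive interior maximum. Taking $C=0$ shows that $\Delta^\perp-2$ is injective. For surjectivity, solve $(\Delta^\perp-2)V=F$ on $Y\cap\{r>\epsilon\}$ with zero boundary values. The solutions satisfy $|V|\le Cr$, and interior Schauder estimates give a subsequential limit in $r^2\Lambda^2$ as $\epsilon\to0$. Thus $\Delta^\perp-2$ is an isomorphism.

By \eqref{conf}, $\tilde A$ is $r^2$ times an endomorphism which is $C^2$ on $\bar Y$, so it is a compact operator between these spaces. Hence $L$ has index zero, and it is injective by nondegeneracy.

\emph{Step 2: existence.} Let $H_Z$ be the hyperbolic mean curvature vector of $Z=Z(t,v)$, and put $\mathcal F(t,v)=r^{-2}(H_Z)^\perp$. For small $(t,v)$, this vanishes exactly when $Z$ is minimal. On the collar, \eqref{conf} gives
\[
r^{-2}H_Z=\Pi\big(g^{ij}y_{ij}-2r^{-1}y_r\big),
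\]
where $g$ is the Euclidean induced metric of $Z$ and $\Pi$ is its normal projection. This is a smooth function of $\partial y$, $\partial^2y$ and $r^{-1}y_r$. Each of these three is a bounded affine function of $(t,v)$ with values in $\Lambda^0$. So $\mathcal F$ is a smooth map from a neighborhood of $0$ in $\mathbb R\times\Lambda^2(E)$ to $\Lambda^0(NY)$. Its derivative in $v$ at the origin is $v\mapsto r^{-2}L(r^2v^\perp)$, which is invertible by Step 1. The implicit function theorem provides $v_t$.

\emph{Step 3: regularity.} This step only checks that $Y_t$ lies in our class of surfaces. Near a boundary point, $\bar Y_t$ is the graph of a $C^{1,1}$ map $w$ over a vertical half-plane. The map $w$ is smooth for $r>0$, and on $\{r=0\}$ we have $w\in C^{4,\alpha}$ and $w_r=0$. For any surface, \eqref{conf} and the Gauss equations give
\[
|\bar A|^2\,d\bar a=(|H|^2-4)\,da+2\bar K\,d\bar a-4K\,da ,
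\]
where $K,\bar K$ are the Gauss curvatures and $da,d\bar a$ the area elements. By Gauss--Bonnet, the minimal surface $Y_t$ is therefore stationary for $\int|\bar A|^2d\bar a$ under compactly supported variations. The integrand is a positive definite quadratic form in $\partial^2w$, with coefficients smooth in $\partial w$. So $w$ solves a strongly elliptic system
\[
\partial_{ij}\big(a^{ijkl}(\partial w)\,\partial_{kl}w\big)=\partial_i\big(b^i(\partial w)[\partial^2w,\partial^2w]\big)
\]
with $C^{4,\alpha}$ Dirichlet data. Here $a(\partial w)$ is Lipschitz and $b(\partial w)[\partial^2w,\partial^2w]$ is bounded. The $L^p$ and Schauder boundary estimates for linear systems in divergence form \cite[Chapter 6]{M} give, in turn, $w\in W^{3,p}$ for all $p<\infty$, $w\in C^{3,\alpha}$, and $w\in C^{4,\alpha}$.
\end{proof}

\begin{corollary}\label{U3}
If $Y$ satisfies $(i)$ or $(ii)$, then $U_3=0$.
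\end{corollary}

\begin{proof}
Apply Proposition \ref{var}, with $v_t=0$ in case $(i)$ and with the curve of Proposition \ref{ift} in case $(ii)$. This gives $\int_\gamma U_3\cdot\xi\,ds=0$ for every smooth $\xi$. Since $\gamma$ is embedded, $U_3=0$.
\end{proof}

\section{The Hopf differential at infinity}\label{Sec3}

In this section $\bar Y$ is a disk. By Lichtenstein's theorem (see \cite{HM}), a $C^{1,\alpha}$ metric on a closed disk is the image of a conformal metric on the closed unit disk $\bar{\mathbb D}$ under a diffeomorphism which is $C^1$ up to the boundary. Applying this to $\bar h$, we identify $\bar Y$ conformally with $\bar{\mathbb D}$, with coordinate $z=\rho e^{i\theta}$. We orient $\gamma$ so that $\lambda=ds/d\theta$ is positive.

\begin{proposition}\label{identity}
Every minimal disk as above, critical or not, satisfies
\begin{equation}\label{main}
\int_0^{2\pi}\lambda^4\Big(9|U_3|^2-\big|(\gamma''')^\perp\big|^2\Big)\,d\theta=0,
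\end{equation}
where the norms are Euclidean.
\end{proposition}

\begin{proof}
Let $\Phi=A(\partial_z,\partial_z)$ and $Q=g_H(\Phi,\Phi)$, with $g_H$ extended complex bilinearly. Minimality says that $A(\partial_z,\partial_{\bar z})=0$. Also $\nabla_{\bar z}\partial_z=\nabla_z\partial_{\bar z}=0$, and $\nabla_z\partial_z$ is a multiple of $\partial_z$. So the Codazzi equation gives
\[
\nabla^\perp_{\bar z}\Phi=(\nabla_{\bar z}A)(\partial_z,\partial_z)=(\nabla_zA)(\partial_{\bar z},\partial_z)=0 ,
\]
and $Q$ is holomorphic in $\mathbb D$. Since $\bar h(\partial_z,\partial_z)=0$, \eqref{conf} shows that
\[
Q=r^{-2}\,\bar A(\partial_z,\partial_z)\cdot\bar A(\partial_z,\partial_z).
\]

On the collar, let $\tau_1,\tau_2$ be the Euclidean orthonormal frame obtained from $X_s,X_r$ by the Gram--Schmidt process, and put $\zeta=\tau_1-i\tau_2$. By \eqref{metric}, $\zeta=X_s-iX_r+O(r^2)$. So by \eqref{second},
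\[
\bar A(\zeta,\zeta)=(x_{ss}-x_{rr}-2ix_{sr})^\perp+O(r^2)=-2r\,(3U_3+i\gamma''')^\perp+o(r).
\]
The vectors $\zeta$ and $iz\partial_z=\frac12(\partial_\theta+i\rho\,\partial_\rho)$ are both of type $(1,0)$. Hence $iz\partial_z=c\,\zeta$ for a function $c$ which is continuous up to $\gamma$. On $\gamma$ we have $\partial_\theta=\lambda\tau_1$ and $\partial_\rho=-\lambda\tau_2$, so $c=\lambda/2$ there. It follows that $z^4Q$ extends continuously to $\bar{\mathbb D}$, with
\[
z^4Q=\frac{\lambda^4}{4}\,\big(3U_3+i(\gamma''')^\perp\big)\cdot\big(3U_3+i(\gamma''')^\perp\big)\qquad\text{on }\partial\mathbb D .
\]
The holomorphic function $z^4Q$ vanishes at the origin, so its mean over $\partial\mathbb D$ is zero. The real part of this statement is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
By Corollary \ref{U3} and \eqref{main}, $(\gamma''')^\perp=0$. That is, $\gamma'''=-\kappa^2\gamma'$, where $\kappa=|\gamma''|$. Then $(\kappa^2)'=2\gamma''\cdot\gamma'''=0$, so $\kappa$ is constant, and it is positive because $\gamma$ is closed. Solving the linear equation for $\gamma'$ shows that $\gamma$ is a circle. After a Euclidean motion of $\mathbb R^n$,
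\[
\gamma=\{|x|=R,\ x^3=\dots=x^n=0\}.
\]

Let $Pf=\Delta_{\bar h}f-2r^{-1}\bar h(\nabla_{\bar h}r,\nabla_{\bar h}f)$. Since $\nabla_{\bar h}r=e-e^\perp$, \eqref{min} says that $PX=-2r^{-1}e$. Therefore
\[
Px^j=0,\qquad P(X\cdot X)=2X\cdot PX+4=0 .
\]
The functions $x^3,\dots,x^n$ and $X\cdot X-R^2$ vanish on $\gamma$, so they vanish on $Y$ by the strong maximum principle. Thus $Y$ is an open and closed subset of the totally geodesic hemisphere bounded by $\gamma$, and so equals it.
\end{proof}

\section{Smallness and topology}\label{Sec4}

It remains to see that each smallness assumption makes $\bar Y$ a disk. The first argument is the standard one for almost-Fuchsian surfaces \cite{U,Br}. The second is already in \cite[Section 4]{GNT}, where it is used to obtain a Sobolev inequality.

\begin{proof}[Proof of Theorem \ref{Thm1}]
Fix $p\in Y$, let $d$ be the distance from $p$ in $\mathbb H^{n+1}$, and put $f=\cosh d$. Then $\nabla^2f=fg_H$ and $|\nabla f|=\sinh d$. Let $\sigma$ be a unit speed geodesic of $(Y,h)$. Since $A$ is trace-free, $|A(\sigma',\sigma')|^2\le\frac12|A|^2\le1$. Hence
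\[
(f\circ\sigma)''=f+g_H\big(\nabla f,A(\sigma',\sigma')\big)\ge\cosh d-\sinh d>0 .
\]
As $f$ attains its minimum at $p$, there is no geodesic loop based at $p$. But $h$ is complete, so every nontrivial class in $\pi_1(Y,p)$ would contain such a loop. Thus $\bar Y$ is a simply connected compact surface with nonempty boundary, that is, a disk. Theorem \ref{Thm3} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Together, \eqref{Bern} and \eqref{gap} give $\chi(Y)>0$. So $\bar Y$ is a disk, and Theorem \ref{Thm3} applies.
\end{proof}

\begin{remark}
In Theorem \ref{Thm1} nondegeneracy is automatic. If $|A|^2\le2$ and $LV=0$, then $\frac12\Delta_h|V|^2\ge(2-|A|^2)|V|^2\ge0$. So a decaying Jacobi field vanishes by the maximum principle.
\end{remark}

\end{document}
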